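\documentclass[a4paper,11pt]{amsart}
\usepackage{mathrsfs,amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\U{\operatorname{U}}
\def\GL{\operatorname{GL}}
\def\Gal{\operatorname{Gal}}
\def\Hom{\operatorname{Hom}}
\def\Ind{\operatorname{Ind}}
\def\Res{\operatorname{Res}}
\def\N{\operatorname{N}}
\def\tr{\operatorname{tr}}
\def\Fr{\operatorname{Fr}}
\def\pr{\operatorname{pr}}
\def\gen{\mathrm{gen}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
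\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frs}{\mathfrak{s}}

\begin{document}

\title[An existence result for dimension data]{An existence result for dimension data:\\ from functoriality to the Langlands group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Langlands predicted that the orders of the poles at $s=1$ of the $L$-functions attached to a cuspidal representation $\pi$ of $\GL_n$ form the dimension datum of a compact group, and that all these groups are images of one extension of the Galois group. We prove a reconstruction theorem which produces such an extension from a system of Euler products, without a Tannakian category. It follows that functoriality and a weak reciprocity law imply the first prediction, component group included, for every $\pi$ that is not automorphically induced. The reciprocity law is not needed if $\pi$ has a Galois representation. If moreover a certain semisimple group is simply connected, as the conjecture demands, the two hypotheses imply the existence of the whole Langlands group.
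\end{abstract}

\maketitle

\section{Introduction}

The {\it dimension datum} of a closed subgroup $H$ of a compact Lie group $G$ is the function
\[\mathscr{D}_H:\widehat{G}\to\bbZ,\qquad \rho\mapsto\dim\rho^{H}.\]
How much it remembers of $H$ is the subject of \cite{LP}, \cite{Larsen} and \cite{AYY}, and Yu \cite{Yu} proved that a pointwise limit of dimension data is again a dimension datum. These works start from subgroups. In the arithmetic problem behind them, only the function is given.

Let $F$ be a number field, and let $\pi$ be a unitary cuspidal representation of $\GL_n(\mathbb{A}_F)$ with Satake classes $c_v(\pi)$. For a representation $\rho$ of $\U(n)$, let $m_\pi(\rho)$ be the order of the pole at $s=1$ of the partial $L$-function $L(s,\pi,\rho)$. Langlands' program ``Beyond Endoscopy'' \cite{La3} rests on the expectation that
\[m_\pi=\mathscr{D}_{H_\pi}\]
for some closed subgroup $H_\pi$ of $\U(n)$, in general disconnected. He also conjectured \cite{La2} that the $H_\pi$ are the images of a single group whose irreducible representations classify the cuspidal representations. Kottwitz \cite{Ko} reformulated this conjecture, and Arthur \cite{Ar} described a candidate for the group.

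The principle of functoriality provides sums and tensor products of automorphic representations. It provides no morphisms between them, so Tannakian duality does not apply (cf.\ \cite{La2}, \cite{Cl}, \cite{Ram}). Does functoriality nevertheless produce the groups? We answer this question under the following hypotheses, made over all finite extensions of $F$. From now on, cuspidal representations are unitary, and an isobaric sum is a sum of such representations.

\begin{itemize}
\item[(Fun)] {\it Functoriality.} Tensor products, lifts by algebraic representations of $\GL_n$, base change, automorphic induction and tensor induction (the Asai lift) carry isobaric sums to isobaric sums. The result is unramified, with the expected Satake class, wherever the data are unramified.
\item[(Rec)] {\it Reciprocity for sets of places.} If the indicator function of a set of places agrees almost everywhere with a finite rational combination of functions $v\mapsto\tr c_v(\pi)$ with $\pi$ cuspidal, then the set is defined, up to finitely many places, by a condition on Frobenius classes in a finite Galois extension.
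\end{itemize}

Put $\Gamma=\Gal(\overline F/F)$. Suppose that a set $B_E$ of cuspidal representations of general linear groups over $E$ is given for each finite extension $E\subset\overline F$ of $F$.

\begin{definition}\label{D:L}
A Langlands group for $(B_E)$ is a compact group $L$ with a surjection $L\to\Gamma$ having connected kernel, together with bijections $\widehat{L_E}\to B_E$, $\varphi\mapsto\pi_\varphi$, where $L_E$ is the preimage of $\Gal(\overline F/E)$, such that:
\begin{itemize}
\item[(L1)] restriction and induction correspond to base change and automorphic induction;
\item[(L2)] every Lie quotient of $L_E$ has conjugacy classes $\Fr_v$, defined for almost all places $v$ of $E$, with $c_v(\pi_\varphi)=\varphi(\Fr_v)$ for all irreducible representations $\varphi$ of that quotient.
\end{itemize}
\end{definition}

In the first step of the proof we shall see that, under (Fun) and (Rec), the direct limit under base change of the Grothendieck rings of isobaric sums is the representation ring of a compact connected group $L^0$. For the second half of the theorem we need a condition on this group.
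\begin{itemize}
\item[(SC)] The derived group of $L^0$ is a product of simply connected compact simple Lie groups.
\end{itemize}
All three hypotheses are consequences of the conjecture in the form proposed by Arthur.

\begin{theorem}\label{T:main}
Assume {\rm(Fun)} and {\rm(Rec)}.
\begin{enumerate}
\item There is a collection $(B_E)$ which has a Langlands group, is closed under the operations in {\rm(Fun)}, and contains every cuspidal representation over $F$ that is not automorphically induced from a proper extension.
\item If {\rm(SC)} also holds, the collection of all cuspidal representations has a Langlands group. It is an extension of the Bohr compactification of the Weil group $W_F$ by the derived group of $L^0$.
\end{enumerate}
\end{theorem}

This gives the group of Beyond Endoscopy and the generalized Sato--Tate law over $F$ itself.

\begin{corollary}\label{C:H}
Assume {\rm(Fun)} and {\rm(Rec)}. Let $\pi$ be an isobaric sum of degree $n$ over $F$. Suppose that no cuspidal summand of $\pi$ is automorphically induced from a proper extension, or that {\rm(SC)} holds. Then there is a closed subgroup $H_\pi\subset\U(n)$ such that:
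\begin{enumerate}
\item $m_\pi=\mathscr{D}_{H_\pi}$;
\item the classes $c_v(\pi)$ are equidistributed for the image of the Haar measure of $H_\pi$;
\item the irreducible representations of $H_\pi$ correspond bijectively to the cuspidal summands of the lifts $\rho(\pi)$, and the component group of $H_\pi$ is a quotient of $\Gamma$.
\end{enumerate}
\end{corollary}

Theorem \ref{T:main}(1) is a case of Theorem \ref{T:system}, an unconditional statement about systems of Euler products. In Section \ref{S:cons} we remove (Rec) when $\pi$ has a Galois representation, and we obtain descent along nonsolvable extensions. We do not treat ramified places or groups other than $\GL_n$. We do not know whether (SC) can be dropped for induced representations.

McMullen \cite{Mc}, Handelman \cite{Ha} and Kazhdan--Larsen--Varshavsky \cite{KLV} proved that a connected group is determined by its Grothendieck semiring, and Osse \cite{Os} studied the characterization of representation rings of connected groups as $\lambda$-rings. Here the group is disconnected and is not known to exist. Its roots come from Cohen's idempotent theorem \cite{Co}, which was recently applied to another classification problem in \cite{EL}. The main work concerns the components. We show that the Satake classes in each Frobenius class obey Jantzen's twisted character formula \cite{Ja}. This reduces the existence of $L$ to an abelian problem, which we treat by Galois cohomology. The cyclic step of our descent argument follows the approach of Lapid--Rogawski \cite{LR} and Rajan \cite{Raj}.

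\medskip
\noindent{\it Notation and conventions.}
\begin{enumerate}
\item $X(G)$ is the group of continuous homomorphisms $G\to\U(1)$. For a torus, $e^\nu$ is the function given by $\nu\in X(G)$. $R(G)$ is the representation ring of a compact group $G$.
\item $U$ and $V$ denote open subgroups of $\Gamma$, and $F_U$ is the fixed field of $U$. We index objects by $U$ rather than by $F_U$.
\item Places are finite, and $q_v$ is the order of the residue field at $v$. Densities, mean values and equidistribution are taken in the sense of Dirichlet.
\end{enumerate}

\section{Functorial systems and their Sato--Tate measures}

A {\it family} $f$ of degree $n$ over $U$ assigns a conjugacy class $f_v$ of $\U(n)$ to each place $v$ of $F_U$ in a cofinite set, where $f$ is said to be unramified. We can form direct sums, tensor products, conjugates under $\Gamma$, and families $\rho(f)$ for representations $\rho$ of $\U(n)$. For $V\subset U$ there are three more operations. Let $v$ be a place of $F_U$ unramified in $F_V$, and let $w$ range over the places above it, with residue degrees $d_w$.
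\begin{itemize}
\item $(\Res f)_w=f_v^{d_w}$.
\item The eigenvalues of $(\Ind f)_v$ are all the $d_w$-th roots of the eigenvalues of the $f_w$.
\item $(\N f)_v$ is the tensor product over $w$ of the operators $x_1\otimes\cdots\otimes x_{d_w}\mapsto f_wx_{d_w}\otimes x_1\otimes\cdots\otimes x_{d_w-1}$.
\end{itemize}
Above an unramified place of $F$, a family over $U$ is a vector bundle on $\Gamma/U$ equivariant for the action of $\bbZ$ through a Frobenius element. The three operations are pull-back, direct image and tensor direct image. So they satisfy the usual identities for restriction, induction and tensor induction of representations: transitivity, the projection formula, the Mackey formulas and $\N(f\otimes f')=\N f\otimes\N f'$.

\begin{definition}\label{D:system}
A functorial system consists of a set $B_U$ of families over $U$ for each $U$, subject to the conditions below. Direct sums of members of $B_U$ are called effective, and $R_U$ is their Grothendieck ring.
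\begin{itemize}
\item[(a)] For $b,b'\in B_U$, the mean value $\langle b,b'\rangle$ of $\tr b_v\cdot\overline{\tr b'_v}$ is $1$ if $b=b'$ and $0$ otherwise.
\item[(b)] Each operation above, applied to effective families, agrees with an effective family at all places where the inputs and the field extension are unramified.
\item[(c)] $B_U$ contains the family of Frobenius values of each $\eta\in X(U)$.
\item[(d)] Each idempotent of $R_U\otimes\bbQ$ restricts to $0$ or $1$ over some $V\subset U$.
\end{itemize}
\end{definition}

By (a), $B_U$ is a basis of $R_U$, and an element of $R_U$ is determined by its trace function. The places of degree one have density one, so $\langle\Ind f,f'\rangle=\langle f,\Res f'\rangle$. By Brauer's theorem an irreducible Artin representation of $U$ lies in $R_U$. It has norm one and positive degree, so it lies in $B_U$.

Under (Fun) and (Rec) the cuspidal representations form a functorial system. The bound $q_v^{1/2}$ for Satake eigenvalues \cite{JS}, applied to all tensor powers, shows that the Satake classes are unitary; this is Langlands' argument \cite{La1}. The partial Rankin--Selberg function $L(s,\pi\times\pi'^{\vee})$ has a simple pole at $s=1$ if $\pi=\pi'$, and is finite and non-zero there otherwise (\cite{JS}, \cite{Sh}). This gives (a), and also $m_\pi(\rho)=\langle\rho(\pi),1\rangle$. Conditions (b), (c) and (d) follow from (Fun), class field theory and (Rec) respectively.

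Definition \ref{D:L} makes sense for any functorial system.

\begin{theorem}\label{T:system}
Every functorial system has a functorial subsystem which has a Langlands group and contains all members of $B_\Gamma$ that are not induced from a proper open subgroup.
\end{theorem}

We prepare two tools. Let $T=\prod_i\U(1)^{n_i}$ and $\Sigma=\prod_iS_{n_i}$, so that $T/\Sigma$ is the space of conjugacy classes of $\prod_i\U(n_i)$. A {\it torsion coset} is a connected component $C$ of a closed subgroup of $T$, and $m_C$ is its translation invariant probability measure. For a closed subgroup $Z$, let $Z^{\gen}$ be the set of its topological generators. A trigonometric polynomial is {\it totally non-negative} if its coefficients are cyclotomic numbers and all its Galois conjugates are non-negative functions.

\begin{proposition}\label{P:measure}
Let $\cV$ be a set of places of $F_U$, and let $c_v\in T/\Sigma$ for $v\in\cV$. Suppose there is an integer $k\geq1$ such that, for each $g\in\bbZ[X(T)]^\Sigma$, the function equal to $g(c_v)$ on $\cV$ and to $0$ elsewhere is the trace of an element $g(c)\in k^{-1}R_U$. Let $\mu$ be the $\Sigma$-invariant measure on $T$ with $\int g\,d\mu=\langle g(c),1\rangle$.
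\begin{enumerate}
\item We have $\mu=\sum_C\Delta_Cm_C$, a finite sum over distinct torsion cosets. With a torsion point as origin of $C$, each $\Delta_C$ is a non-zero totally non-negative trigonometric polynomial.
\item For each closed subgroup $Z$, the isometry $L^2(T,\mu)^\Sigma\to\ell^2(B_U)$, $g\mapsto g(c)$, sends the indicator function of $\Sigma Z^{\gen}$ to an idempotent $e_Z\in R_U\otimes\bbQ$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The Fourier coefficients of $\mu$ lie in $(k|\Sigma|)^{-1}\bbZ$. By the theorem of Helson, Rudin and Cohen \cite{Co}, a measure on $T$ with integer Fourier coefficients is a finite integer combination of measures $\psi m_Z$, where $\psi$ is a character and $m_Z$ is the Haar measure of a closed subgroup. Split each $Z$ into its components. The $m_C$ are mutually singular, so the resulting densities $\Delta_C$ are non-negative.

Write $C=tC^0$ with $C^0$ a subtorus and $t$ of finite order. If $a$ is prime to this order, then $C'=t^aC^0$ is a component of the same closed subgroups as $C$. Hence the conjugate of $s\mapsto\Delta_C(ts)$ under $\zeta\mapsto\zeta^a$ is $s\mapsto\Delta_{C'}(t^as)$, which is non-negative.

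(2) For $b\in B_U$ let $\mu_b$ be the $\Sigma$-invariant measure with $\int g\,d\mu_b=\langle g(c),b\rangle$. It is absolutely continuous with respect to $\mu$, and its Fourier coefficients lie in $(k|\Sigma|)^{-1}\bbZ$. Given a character $\psi$, choose $m$ such that $\psi^m=1$ on each $C$ on which $\psi$ is constant. By the Riemann--Lebesgue lemma,
\[\psi^{mj}\,\frac{1+\psi+\cdots+\psi^{m-1}}{m}\,\mu_b\longrightarrow\mu_b|_{\ker\psi}\qquad(j\to\infty)\]
in the sense of Fourier coefficients. Every closed subgroup $Z$ is a finite intersection of such kernels. So $\mu_b(Z)$ is rational, with denominator bounded independently of $b$.

For $\mu$-almost every $t$, the closed subgroup generated by $t$ is one of the finitely many groups $Z_i$ generated by the cosets $C$. Since $\mu_b(Z_j)=\sum_{Z_i\subset Z_j}\mu_b(Z_i^{\gen})$, the numbers $\mu_b(Z_i^{\gen})$ also have bounded denominators. Thus the coordinates of $e_Z\in\ell^2(B_U)$ are rational with bounded denominators, and almost all of them vanish. Finally, approximate the indicator function in $L^2(\mu)$ by uniformly bounded invariant polynomials $g_j$. Then $g_j(c)^2$ tends both to $e_Z^2$ and to $e_Z$.
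\end{proof}

\begin{lemma}\label{L:Weyl}
Let $S$ be a compact torus, and let $W$ be a finite group of affine automorphisms of $S$ preserving the set of torsion points. Let $\Delta$ be a $W$-invariant totally non-negative trigonometric polynomial of integral $1$. Suppose that $L^2(S,\Delta)^W$ has an orthonormal basis $(y_i)$ of trigonometric polynomials whose coefficients are integers of a fixed cyclotomic number field. Let $\Lambda\subset X(S)$ be the annihilator of the translations in $W$.

Then there are a reduced root datum $(\Lambda,\Phi)$ and a point $s_0\in S$ such that the functions $s\mapsto y_i(s_0s)$ are, up to factors of modulus one, exactly the Weyl characters of $(\Lambda,\Phi)$. The linear parts of the elements of $W$ form the Weyl group.
\end{lemma}

\begin{proof}
Dividing by the translations, we assume that $\Lambda=X(S)$ and that $W$ acts faithfully on $\Lambda$. We use the following observation.

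\smallskip
$(*)$ {\it Let $\phi$ be a $W$-invariant rational function with cyclotomic coefficients. If $\phi\Delta$ is a trigonometric polynomial and $|\phi^\sigma|^2\Delta^\sigma$ is bounded for every Galois automorphism $\sigma$, then $\phi$ is a trigonometric polynomial.}
\smallskip

Indeed, $a_i=\int\phi\overline{y_i}\Delta$ is the constant term of $(\phi\Delta)\overline{y_i}$, so the $a_i$ lie in one fractional ideal of a cyclotomic field. Each $\sigma$ commutes with complex conjugation, so the $y_i^\sigma$ are orthonormal for $\Delta^\sigma$. Bessel's inequality gives $\sum_i|a_i^\sigma|^2<\infty$ for all $\sigma$. Hence almost all $a_i$ vanish, which proves $(*)$.

For $\xi\in\Hom(\Lambda,\bbZ)$ put $\partial_\xi e^\nu=\xi(\nu)e^\nu$. As $\Delta\geq0$, Taylor's formula gives Glaeser's inequality $|\partial_\xi\Delta|^2\leq2\|\partial_\xi^2\Delta\|_\infty\Delta$, and likewise for the conjugates of $\Delta$. So $(*)$ applies to $\partial\Delta/\Delta$ for every $W$-invariant polynomial vector field $\partial$ with cyclotomic coefficients. By linearity, $\Delta$ divides $\partial\Delta$ for all $W$-invariant polynomial vector fields on the complex torus $S_\bbC$. These fields are therefore tangent to every irreducible component $Y$ of the zero set of $\Delta$ in $S_\bbC$.

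At a point with trivial stabilizer, the invariant fields span the tangent space: average $h\partial_\xi$ over $W$, where $h$ is $1$ at the point and $0$ on the rest of its orbit. Hence $Y$ is fixed pointwise by some $w\neq1$. The linear part of $w$ is a reflection. Let $\beta\in\Lambda$ be a primitive vector which it negates. The pair $\pm\beta$ determines $w$, and $e^{2\beta}$ is a constant root of unity on the fixed set of $w$. Thus $Y=\{e^\beta=\epsilon\}$ for a root of unity $\epsilon$, and for given $\beta$ at most the two values $\pm\epsilon$ occur.

Since $\Delta\geq0$, it vanishes to even order along each $Y$. The order is two: otherwise the product of $|\epsilon-e^\beta|^{-2}$ over the components of order at least four would contradict $(*)$. Take $\pm\beta$ as roots if one value of $\epsilon$ occurs, and $\pm2\beta$ if both do. A positive unit of $\bbC[\Lambda]$ is constant, so
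\[\Delta=\mathrm{const}\cdot\prod_{\alpha\in\Phi}(1-\epsilon_\alpha^{-1}e^\alpha).\]
The reflection $w_\alpha$ fixes the set $\{e^\alpha=\epsilon_\alpha\}$ pointwise. So its linear part is trivial on $\ker e^\alpha$, that is, $\nu-w_\alpha\nu\in\bbZ\alpha$ for all $\nu\in\Lambda$. As $\Phi$ is $W$-stable, $(\Lambda,\Phi)$ is a reduced root datum.

Move the origin to a torsion point $s_0$ with $e^\alpha(s_0)=\epsilon_\alpha$ for all simple $\alpha$. The simple reflections become linear and generate the Weyl group $W_0$. Hence all $\epsilon_\alpha$ become $1$, and $\Delta$ is the Weyl density. Each $y_i$ is now a combination $\sum a_\lambda\chi_\lambda$ of Weyl characters, where the $a_\lambda$ are cyclotomic integers with $\sum|a_\lambda|^2=1$. For a non-zero cyclotomic integer $a$, the average of $|a^\sigma|^2$ is at least $1$. So exactly one $a_\lambda$ is non-zero.

An element of $W$ preserves $\bigcap_\alpha\ker e^\alpha$. It is thus an automorphism of the root datum followed by a central translation, and it permutes the lines $\bbC\chi_\lambda$. Take a dominant $\lambda$ with trivial stabilizer in $W$. The $W$-average of $\chi_\lambda$ is non-zero, so some $y_i$ is proportional to a $W$-translate of $\chi_\lambda$. Then $\chi_\lambda$ is $W$-invariant, which forces $W=W_0$. By completeness every Weyl character occurs among the $y_i$.
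\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorems \ref{T:system} and \ref{T:main}]
Fix a functorial system.

\smallskip
{\it Step 1. The lattice of weights.}

Let $R_\infty=\varinjlim R_U$, the limit under restriction. Call $b\in B_U$ {\it Lie irreducible} if its restriction to every $V\subset U$ lies in $B_V$. The degree bounds the number of constituents, so every effective element restricts to a sum of Lie irreducible ones. The images of the Lie irreducible elements form a basis of $R_\infty$, permuted by $\Gamma$.

Let $x=(x_1,\dots,x_r)$ be effective elements over $U$, and apply Proposition \ref{P:measure} to their classes. By (d), one of the idempotents $e_Z$ restricts to $1$ over every sufficiently small $V$. The measure $\mu_V$ attached to the restriction of $x$ is at most $[U:V]\mu$, and it gives mass $\langle e_Z,\Ind1\rangle=1$ to $\Sigma Z^{\gen}$.

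The group $Z$ is connected. Otherwise some character $\psi$ has finite order $k>1$ on $Z$. Then $g=\prod_{\sigma\in\Sigma}\sigma(1+\psi+\cdots+\psi^{k-1})$ vanishes on $\Sigma Z^{\gen}$, so $g(x)=0$ in $R_V$, although its degree $g(1)$ is non-zero.

Write $S=Z$. By Proposition \ref{P:measure}(1), $g(x)=0$ in $R_V$ if and only if $g|_S=0$. So the ring $\cP$ of all $g(x)$, $g\in\bbZ[X(T)]^\Sigma$, embeds both in $R_\infty$ and in $\bbZ[X(S)]$. Every finite subset of $R_\infty$ lies in such a ring. Hence $R_\infty$ is an integral domain.

Let $R(x)\subset R_V$ be spanned by the constituents of the products of the $x_i$ and their duals. The eigenvalues of a constituent are among the values of finitely many characters of $T$. On $\Sigma S^{\gen}$ such a value is never a root of unity other than $1$. So no constituent is a non-trivial Artin representation, since that would have a fixed eigenvalue $\zeta\neq1$ of finite order on a set of positive density. By Frobenius reciprocity all restriction maps are isometric on $R(x)$. Thus the basis of $R(x)$ is Lie irreducible and $R(x)$ embeds in $R_\infty$.

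We show that the ring $R(x)$ is finitely generated. Take $t\in S^{\gen}$. Choose a sequence of places along which the classes of $x$ tend to $t$ and the classes of all basis elements of $R(x)$ converge. The limiting eigenvalues lie in $X(S)$, embedded in $\U(1)$ by evaluation at $t$. They define a ring homomorphism
\[\theta:R(x)\to\bbZ[X(S)].\]
It extends the embedding of $\cP$, commutes with exterior powers, and sends effective elements to sums of characters.

Suppose a basis element $b$ of degree $d$ occurs in a product whose eigenvalues are the characters $\psi_1,\dots,\psi_l$ of $T$. Then $b$ is a root of $\prod_{|I|=d}(Y-\sum_{i\in I}\psi_i)\in\cP[Y]$. So the domain $R(x)$ is integral over $\cP$, and $\theta$ is injective. Now $\bbZ[X(S)]$ is a finite module over the finitely generated ring $\cP$, hence so is $R(x)$.

Enlarging $x$ inside $R(x)$ and shrinking $V$, we may assume that $\cP=R(x)$. Let $W$ be the group induced on $S$ by its stabilizer in $\Sigma$, and let $\Delta$ be the normalized density of $\mu_V$ on $S$. The basis of $R(x)$ is an orthonormal basis of $L^2(T,\mu_V)^\Sigma=L^2(S,\Delta)^W$. By Lemma \ref{L:Weyl} it consists of the functions $c_\lambda\chi_\lambda(s_0^{-1}s)$ with $|c_\lambda|=1$. For $\lambda$ regular and $\alpha$ simple, the coefficients of $e^\lambda$ and $e^{\lambda-\alpha}$ are both positive. So $s_0$ is central, and the basis consists of the $\chi_\lambda$ themselves. We have proved that
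\[R(x)\cong R(H)\]
for a compact connected Lie group $H$ with maximal torus $S$, compatibly with bases and exterior powers. The set $\Sigma S$ is the common zero set of the $g$ with $g(x)=0$. Therefore:
\begin{equation}\label{E:point}
\parbox{0.85\textwidth}{at each place where $x$ is unramified there is $s\in S$ such that the eigenvalues of every effective $f\in R(H)$ are its weights evaluated at $s$.}
\end{equation}

An isomorphism between the Grothendieck semirings of two compact connected Lie groups comes from an isomorphism of groups, unique up to conjugation \cite{KLV}. Hence an inclusion $R(H)\subset R(H')$ of subrings of the above kind comes from a surjection $H'\to H$, which is unique once it is required to respect pinnings. Let $L^0$ be the inverse limit of these pinned groups, so that $R_\infty=R(L^0)$. Let $M=\bigcup M_H$ be the character group of its maximal torus, $M_+$ the set of dominant weights, and $Q$ the span of the simple roots. The basis of $R_\infty$ is $\{\chi_\lambda:\lambda\in M_+\}$. The group $\Gamma$ acts on these data with open stabilizers, and on $L^0$ by pinned automorphisms.

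\smallskip
{\it Step 2. Highest weight lines and descent.}

Let $b\in B_U$, and let $y$ be a Lie irreducible constituent of its restriction to a small normal subgroup. Then $b$ occurs in $\Ind y$. By Mackey's formula, the image of $b$ in $R_\infty$ is a multiple of the sum of the $\chi_\lambda$ over one $U$-orbit. Consequently:
\begin{equation}\label{E:one}
\parbox{0.85\textwidth}{if $\lambda\in M_+^U$ and $\chi_\lambda$ occurs exactly once in the image of an effective $f\in R_U$, then $f$ has exactly one Lie irreducible constituent of weight $\lambda$.}
\end{equation}

Let $y\in B_U$ be Lie irreducible of weight $\lambda$. The only Artin constituent of $y\otimes y^\vee$ is one copy of $1$. So the products $\sigma y$, with $\sigma$ an irreducible Artin representation, are distinct members of $B_U$. They exhaust the members lying over $\lambda$, since such a member occurs in $\Ind\Res y=y\Ind1$ for a small $V$. In particular the Lie irreducible members of weight $\lambda$ form a torsor under $X(U)$.

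By \eqref{E:one}, a product of two Lie irreducible elements has a well defined constituent of top weight, its {\it Cartan component}. This makes the Lie irreducible members of $B_U$ a cancellative commutative monoid. Let $A_U$ be its group of fractions, written additively, and let $[y]$ be the class of $y$. Taking weights gives an exact sequence
\[0\to X(U)\to A_U\to M^U.\]
For dominant $\lambda,\lambda'$ the character $\chi_\lambda$ occurs once in $\chi_{\lambda+\lambda'}\overline{\chi_{\lambda'}}$. So every element of $A_U$ with dominant weight has the form $[y]$.

Conjugation and restriction act on the groups $A_U$. For $V\subset U$, let $\N[y]$ be the class of the Cartan component of $\N y$. The distributive law expresses $\N(f\oplus f')$ as $\N f$ plus families induced from products of tensor inductions. Thus $\N f$ is a summand of $\N(f\oplus f')$ with effective complement. It follows that $\N:A_V\to A_U$ is a homomorphism, is transitive, and satisfies Mackey's formula. On $X(V)$ it is the corestriction. Moreover
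\begin{equation}\label{E:index}
\N\circ\Res=[U:V]\quad\text{on }A_U.
\end{equation}
Indeed, let $d=[U:V]$. Schur--Weyl duality writes $\N\Res y$ as a sum of Schur functors of $y$ times Artin representations. One summand is $\mathrm{Sym}^dy$, which contains the Cartan component of $y^{\otimes d}$.

We prove that {\it $A_U\to M^U$ is surjective}. The group $M^U$ is generated by $M_+^U$, so let $\lambda\in M_+^U$. Suppose first that $\lambda$ is the weight of a Lie irreducible $y\in B_V$, where $V$ is normal of prime index $p$ in $U$. Let $g$ generate $U/V$. Then $(g-1)[y]$ lies in $X(V)$ and is killed by $\N$. Let $I$ be the $U$-module coinduced from the $V$-module $\bbQ/\bbZ$. There is an exact sequence
\[0\to\bbQ/\bbZ\to I\xrightarrow{\,g-1\,}I\to\bbQ/\bbZ\to0.\]
Together with Tate's theorem $H^2(U,\bbQ/\bbZ)=0$ (see \cite[\S6]{Se}), it shows that the kernel of the corestriction on $X(V)=H^1(U,I)$ is $(g-1)X(V)$. So after a twist we may assume that $gy=y$.

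A constituent $b$ of $\Ind y$ now restricts to $a_by$, where $a_b$ is its multiplicity, and $\sum a_b^2=p$. Let $\eta$ generate $X(U/V)$. If $b\eta=b$, the trace of $b$ vanishes at inert places, so $1=\langle b,b\rangle=a_b^2/p$, which is absurd. Hence $b$ has $p$ distinct twists and $a_b=1$. So $b$ is Lie irreducible of weight $\lambda$.

In general $\lambda$ comes from $A_V$ for some normal $V\subset U$. By the case just treated it comes from $A_{V_p}$, where $V_p/V$ is any Sylow subgroup of $U/V$. Applying $\N$, we see that $[U:V_p]\lambda$ comes from $A_U$. These indices have no common factor, so surjectivity follows.

Choose a representative $\lambda$ of each $U$-orbit in $M_+$, and a Lie irreducible $y_\lambda$ of weight $\lambda$ over its stabilizer $U_\lambda$. Mackey's formula and Frobenius reciprocity now give
\begin{equation}\label{E:list}
B_U=\{\Ind_{U_\lambda}^U(\sigma y_\lambda):\ \lambda\in M_+/U,\ \sigma\in\widehat{U_\lambda}\},
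\end{equation}
without repetitions.

We also lift the simple roots. Let $\alpha$ be a simple root, with stabilizer $\Gamma_\alpha$. Let $\lambda$ be the sum of the positive roots of the irreducible component containing $\alpha$, and let $y\in B_{\Gamma_\alpha}$ be Lie irreducible of weight $\lambda$. By \eqref{E:one}, $y^2$ has a unique constituent $y'$ of weight $2\lambda-\alpha$. Put
\begin{equation}\label{E:root}
[\alpha]=2[y]-[y']\in A_{\Gamma_\alpha}.
\end{equation}
Twisting $y$ does not change $[\alpha]$. So $\Gamma$ permutes these elements as it permutes the simple roots.

\smallskip
{\it Step 3. Construction of the group.}

Let $S^0=\Hom(M,\U(1))$ be the maximal torus of $L^0$. By a {\it realization} we mean a compact extension
\[1\to S^0\to\cT\to\Gamma\to1\]
inducing the given action on $M$, with isomorphisms $A_U\cong X(\cT_U)$. These must be the identity on $X(U)$ and on $M^U$, commute with conjugation and restriction, and carry $\N$ to composition with the transfer.

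We shall use the following splitting (cf.\ \cite{Yo}). Let $P\subset M$ have a basis $\Omega$ permuted by $\Gamma$, and let lifts $[\omega]\in A_{\Gamma_\omega}$ be given equivariantly for $\omega\in\Omega$. Send the sum over the $U$-orbit of $\omega$ to $\N_{U\cap\Gamma_\omega}^U\Res[\omega]$. This defines sections $P^U\to A_U$. They commute with conjugation, with restriction by Mackey's formula, and with $\N$ by \eqref{E:index}.

{\it The situation of Theorem \ref{T:system}.} Pass to the subsystem of members whose weights lie in $Q+M^\Gamma$. By \eqref{E:list} it contains all members of $B_\Gamma$ that are not induced. So we may assume that $M=Q+M^\Gamma$. Let $A_U^Q$ be the preimage of $Q^U$. The splitting given by the $[\alpha]$ identifies $A^Q_U$ with $X(\cT^Q_U)$, where $\cT^Q=\Hom(Q,\U(1))\rtimes\Gamma$. Put
\[\cT=\{(t,h)\in\cT^Q\times\Hom(A_\Gamma,\U(1)):\ h(a)=a(t)\text{ for all }a\in A_\Gamma^Q\}.\]
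This is an extension of $\Gamma$ by $S^0$. Since $M^U=Q^U+M^\Gamma$, the group $A_U$ is the sum of $A_U^Q$ and $A_\Gamma$ amalgamated over $A_\Gamma^Q$. So it maps to $X(\cT_U)$. The map is the identity on $X(U)$ and on $M^U$, hence is bijective. It carries $\N$ to the transfer by \eqref{E:index}. Thus $\cT$ is a realization.

{\it The situation of Theorem \ref{T:main}(2).} Let $M_0=X(L^0)\subset M$. The part of $A_U$ over $M_0$ is the group $X(C_U)$ of characters of the id\`ele class group $C_U$ of $F_U$. On it, $\N$ is restriction from $C_V$ to $C_U$. By (SC), the fundamental weights $\varpi_\alpha$ form a basis of $M/M_0$.

Each $\varpi_\alpha$ has a $\Gamma_\alpha$-invariant lift in $M$. By the Sylow argument of Step 2, it suffices to pass from $V$ to $U\subset\Gamma_\alpha$ when $U/V=\langle g\rangle$ has prime order. Let $a\in A_V$ lie over $\varpi_\alpha$. Then $(g-1)a$ is a character of $C_V$ killed by $\N$, hence trivial on $C_U$. The map $g^{-1}-1$ embeds the compact group $C_V/C_U$ in $C_V$. Extending characters, we find $\eta\in X(C_V)$ with $(g-1)a=(g-1)\eta$. The weight of $a-\eta$ is a $U$-invariant lift.

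We can therefore choose elements $[\varpi_\alpha]\in A_{\Gamma_\alpha}$ equivariantly. Let $P$ be the span of their weights. The splitting gives $A_U=P^U\oplus X(C_U)$. By the defining properties of the Weil group \cite{Ta}, $X(C_U)=X(W_{F_U})$, compatibly with conjugation, restriction and transfer. Every finite-dimensional unitary representation of $W_F$ is a sum of characters on some $W_{F_U}$. So the Bohr compactification $bW_F$ is an extension of $\Gamma$ by the dual of $M_0=\varinjlim X(C_U)$. Hence $\cT=\Hom(P,\U(1))\rtimes bW_F$ is a realization.

{\it The group $L$.} In both situations, induce $[\alpha]$ from $\cT_{\Gamma_\alpha}$ to $\cT$ for one $\alpha$ in each $\Gamma$-orbit. We obtain a monomial representation of $\cT$ with lines indexed by the simple roots. Choosing unit vectors in these lines gives a homomorphism $\cT\to\Hom(Q,\U(1))\rtimes\Gamma$. The target acts on $L^0$ by inner and pinned automorphisms. So $\cT$ acts on $L^0$, extending conjugation by $S^0$, and $\cT_{\Gamma_\alpha}$ acts on the root space of $\alpha$ by $[\alpha]$. Define
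\[L=(L^0\rtimes\cT)/\{(s^{-1},s):s\in S^0\}.\]
This is a compact extension of $\Gamma$ by $L^0$. In the second situation its quotient by the derived group of $L^0$ is $bW_F$.

Let $y\in B_U$ be Lie irreducible of weight $\lambda$. The irreducible representation of $L^0$ of highest weight $\lambda$ has a unique extension $\varphi_y$ to $L_U$ in which $\cT_U$ acts on the highest weight line by $[y]$. By Clifford theory, $\widehat{L_U}$ is given by the list \eqref{E:list} with $\varphi_{y_\lambda}$ in place of $y_\lambda$. We obtain additive isomorphisms
\[R_U\to R(L_U),\qquad f\mapsto\varphi_f,\]
which match the bases. By the projection formula they send $\Ind_V^U(\sigma y)$ to $\Ind(\sigma\varphi_y)$ for every $V$, every Artin representation $\sigma$ of $V$ and every Lie irreducible $y\in B_V$. Hence they commute with conjugation, induction and restriction. This proves (L1).

\smallskip
{\it Step 4. Frobenius classes.}

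We work at a finite level. Let $H$ be a $\Gamma$-stable Lie quotient of $L^0$. Let $\Gamma'$ be an open normal subgroup of $\Gamma$ acting trivially on $M_H$, and so small that $R(H)$ is the isomorphic image of a $\Gamma$-stable subring $R(x)\subset R_{\Gamma'}$ as in Step 1. For $U\supset\Gamma'$, let $B'_U$ consist of the members of $B_U$ whose restriction to $\Gamma'$ lies in $R(x)$. Let $R'_U$ be their span, and let $A'_U\subset A_U$ be generated by the Lie irreducible ones.

Only finitely many monoids $M_{H,+}^U$ occur, and they are finitely generated. So by Step 2, for small $\Gamma'$, each $\lambda\in M_{H,+}^U$ is the weight of a Lie irreducible member of $B'_U$, for all $U\supset\Gamma'$. We then call $(H,\Gamma')$ a {\it level}. It remains a level when $\Gamma'$ shrinks. Call a place {\it good} if $x$ and $F_{\Gamma'}/F$ are unramified above the underlying place of $F$. By (b), all members of all $B'_U$ are unramified at good places, since they occur in families induced from $R(x)$.

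The group $A'_{\Gamma'}$ maps isomorphically to $M_H$ and contains the restrictions of the $[\alpha]$ for the simple roots of $H$. So $L^0\to H$ extends to a homomorphism $L_{\Gamma'}\to H$, through which $R(x)$ corresponds to $R(H)$. Thus $R'_V$ corresponds to the representations of $L_V$ whose restriction to $L_{\Gamma'}$ factors through $H$. It follows that, for a given Lie quotient $\overline L$ of $L_V$, we can choose a level with $\Gamma'\subset V$ such that all representations of $\overline L$ come from $R'_V$.

For $\gamma\in\Gamma/\Gamma'$, let $U(\gamma)$ be the preimage of $\langle\gamma\rangle$. Let $\cW(\gamma)$ be the set of good places $w$ of $F_{\Gamma'}$ whose Frobenius over $F_{U(\gamma)}$ is $\gamma$. If $j$ divides the order of $\gamma$, then $\cW(\gamma)\subset\cW(\gamma^j)$. For $f\in R'_U$, write $f(w)$ for the trace of $f$ at the place below $w$. By \eqref{E:list}, a member $b$ of $B'_{U(\gamma)}$ is either Lie irreducible or induced from a proper subgroup containing $\Gamma'$. In the second case $b$ vanishes on $\cW(\gamma)$, and the character of $\varphi_b$ vanishes above $\gamma$.

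Let $O$ be an orbit of $\gamma$ on the simple roots of $H$, and let $\alpha_O$ be its sum. Put $k_O=1$ if the roots in $O$ are pairwise orthogonal. Otherwise $O$ is a union of diagrams $A_2$, and we put $k_O=2$. The weights $\beta_O=k_O\alpha_O$ are the simple roots of a root datum on $M_H^\gamma$. The coroot of $\beta_O$ is the restriction of $\alpha^\vee$ for any $\alpha\in O$. Let $m^\gamma_\lambda(\nu)$ be the weight multiplicities of its Weyl characters.

Jantzen's formula (\cite{Ja}; see also \cite{KLP}) says the following. Let the pinned automorphism $\gamma$ act on the irreducible representation of $H$ with highest weight $\lambda\in M_{H,+}^\gamma$, fixing a highest weight vector. Then its trace on the weight space of $\nu\in M_H^\gamma$ is $m_\lambda^\gamma(\nu)$.

Put $[\beta_O]=k_O\N\Res[\alpha]\in A'_{U(\gamma)}$, where $\alpha\in O$ and $\N$ is taken from $U(\gamma)\cap\Gamma_\alpha$. For a Lie irreducible $y\in B'_{U(\gamma)}$ of weight $\lambda$ and a homomorphism $\tau:A'_{U(\gamma)}\to\U(1)$, define
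\[J_\gamma(y,\tau)=\sum_{(n_O)\geq0}m^\gamma_\lambda\Big(\lambda-\sum_On_O\beta_O\Big)\ \tau\Big([y]-\sum_On_O[\beta_O]\Big).\]
An element $t\in\cT$ above $\gamma$ acts on $H$ as $\mathrm{Ad}(s)\circ\gamma$ with $s$ in the adjoint torus. Here $e^{\alpha_O}(s)=[\alpha](t^{|O|})=(\N\Res[\alpha])(t)$. So Jantzen's formula gives
\begin{equation}\label{E:Jantzen}
\tr\varphi_y(t)=J_\gamma(y,\ a\mapsto a(t)).
\end{equation}
The families satisfy the same formula.

\begin{claim}\label{Claim}
Let $\gamma\in\Gamma/\Gamma'$ have order $m$, and let $w\in\cW(\gamma)$. There is a homomorphism $\tau:A'_{U(\gamma)}\to\U(1)$, equal to evaluation at $\gamma$ on $X(\langle\gamma\rangle)$, such that
\[y(w)=J_{\gamma^j}(y,\tau\circ\N)\]
for all $j\mid m$ and all Lie irreducible $y\in B'_{U(\gamma^j)}$.
\end{claim}

We assume the claim for the moment and prove (L2). Let $v$ be a good place of $F_V$. Let $w$ lie above it, with Frobenius $\gamma\in V/\Gamma'$ of order $m$. By Pontryagin duality, $\tau$ is evaluation at some $t\in\cT_{U(\gamma)}$, and $t$ lies above $\gamma$. For $j\mid m$, the transfer of $t$ to $\cT_{U(\gamma^j)}$ is $t^j$. By the claim and \eqref{E:Jantzen}, $f(w)=\tr\varphi_f(t^j)$ for all $f\in R'_{U(\gamma^j)}$. The place of $F_{U(\gamma^j)}$ below $w$ has residue degree $j$ over $v$. Hence
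\begin{equation}\label{E:powers}
\tr(f_v^j)=\tr\varphi_f(t^j)\qquad(f\in B'_V,\ j\mid m).
\end{equation}

Let $\Fr_v$ be the class of $t$ in $\overline L$. It is determined by the case $j=1$, so it does not change when $\Gamma'$ shrinks. Given any $j\geq1$, adjoin to $F_{\Gamma'}$ the roots of unity of order $q_v^j-1$. Then $v$ stays good and $m$ becomes divisible by $j$. So \eqref{E:powers} holds for all $j$ whenever $\varphi_f$ factors through $\overline L$. This means that $f_v=\varphi_f(\Fr_v)$, which is (L2).
\end{proof}

\begin{proof}[Proof of Claim \ref{Claim}]
In this proof $M$ stands for $M_H$ and $U$ for $U(\gamma)$. Let $S$, $\frs$ and $W$ be the maximal torus of $H$, its Lie algebra and the Weyl group.

\smallskip
{\it (i) The classes fill one torsion coset.} For each $V\supset\Gamma'$ with $V/\Gamma'$ cyclic, fix a finite list $x_V$ in $B'_V$. It consists of the characters of $V/\Gamma'$ and of Lie irreducible elements whose weights generate the monoid $M_+^V$. Let $T_\gamma$ and $\Sigma$ be the torus and the permutation group attached to all the lists $x_V$ with $\Gamma'\subset V\subset U$.

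A good place $v$ of $F_U$ that is inert in $F_{\Gamma'}$ has one extension to each $F_V$, and so defines a class $c_v\in T_\gamma/\Sigma$. The elementary symmetric functions of the eigenvalues of $f\in x_V$ are the traces at $v$ of the elements $\N(\bigwedge^kf)$. The indicator function of the inert places lies in $m^{-1}R'_U$. So Proposition \ref{P:measure} applies. Restrict its measure to the torsion cosets on which the characters of $U/\Gamma'$ take their values at $\gamma$, and normalize. We get the distribution $\mu_\gamma$ of the classes $c_w$, $w\in\cW(\gamma)$.

Let $\cO$ be the complex algebra of functions on $\cW(\gamma)$ spanned by $R'_U$. For each $\lambda\in M_+^\gamma$ choose a Lie irreducible $y_\lambda\in B'_U$ of weight $\lambda$. These functions span $\cO$. They are orthonormal on $\cW(\gamma)$, because the twists of the $y_\lambda$ by the characters of $U/\Gamma'$ are distinct.

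The product $y_\lambda y_{\lambda'}$ is a root of unity times $y_{\lambda+\lambda'}$, plus a $\bbZ[e^{2\pi i/m}]$-combination of lower terms. Three things follow. The algebra $\cO$ is a domain. Its transcendence degree is at least the rank of $M^\gamma$. Each $y_\lambda$ is a polynomial over $\bbZ[e^{2\pi i/m}]$ in the traces of $x_U$.

An element of $\cO$ of norm zero vanishes on all of $\cW(\gamma)$. So $\cO$ is the algebra of $\Sigma$-invariant polynomial functions on the support of $\mu_\gamma$, and the $c_w$ form a dense subset of this support. The idempotents $e_Z$ lie in $R'_U\otimes\bbQ$, and become $0$ or $1$ in $\cO$. Hence all torsion cosets in $\mu_\gamma$ have the same dimension. As $\cO$ is a domain, they form the $\Sigma$-orbit of one coset $C=C_\gamma$.

\smallskip
{\it (ii) The direction of $C$.} The weights of $x_{\Gamma'}$ embed $S$ in $T_1$. Two points of $S$, or of $\frs$, are conjugate under $\Sigma$ exactly when they are conjugate under $W$. By \eqref{E:point} we may choose $C$ in its orbit so that the projection $\pr:T_\gamma\to T_1$ maps $C$ into $S$. Let $\fra$ be the tangent space of $C$, and let $\ell:\fra\to\frs$ be the differential of $\pr$. Take $\xi\in\fra$ generating a dense one-parameter subgroup in the direction of $C$. We may also arrange that $\ell\xi$ is dominant.

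Every $w\in\cW(\gamma)$ is fixed by $\gamma$. So $\gamma$ fixes the $W$-orbit of $\pr(t)$ for every $t\in C$. Since $C$ is irreducible, one element of $W$ agrees with $\gamma$ on all of $\pr(C)$. Thus $\gamma\ell\xi$ is dominant and conjugate to $\ell\xi$, hence equal to it. Therefore $\ell(\fra)\subset\frs^\gamma$.

For $f\in x_V$ and $t\in C$, the $[V:\Gamma']$-th powers of the coordinates of $t$ belonging to $f$ are the weights of $\Res f$ at $\pr(t)$. So $\ell$ is injective. By the bound on the transcendence degree, $\ell/m$ identifies $\fra$ with $\frs^\gamma$. We regard $M^\gamma$ as a lattice in $\fra^*$.

By a {\it monomial} we mean a function $C\to\U(1)$ that is a constant multiple of a character; its {\it exponent} lies in $\fra^*$. The coordinates belonging to $f\in x_U$ are monomials whose exponents are the restrictions to $\frs^\gamma$ of the weights of $\Res f$. By induction on $\lambda$, a Lie irreducible $y\in B'_U$ of weight $\lambda$ is, on $C$, a monomial $\tau(y)$ of exponent $\lambda$ plus terms which are lower on the regular dominant vectors of $\frs^\gamma$. Leading terms multiply. So $\tau$ extends to a homomorphism from $A'_U$ to the group of monomials.

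\smallskip
{\it (iii) A root system on $C$.} Let $W_C$ be the group induced on $C$ by its stabilizer in $\Sigma$. Lemma \ref{L:Weyl} applies to $C$, $W_C$ and the $y_\lambda$, and gives a root datum $(\Lambda,\Phi)$. Order it by a generic dominant vector of $\frs^\gamma$. By (ii) its set of dominant weights is $M_+^\gamma$. Hence $\Lambda=M^\gamma$. There is one simple coroot for each orbit $O$, and it is a positive multiple of $\sum_{\alpha\in O}\alpha^\vee$.

The Euclidean norm of $T_1$ is $W$-invariant on $\frs$ and $W_C$-invariant on $\fra$. So the corresponding simple root $\beta'_O$ is a positive multiple of $\alpha_O$. Let $m'_\lambda$ denote the weight multiplicities for $\Phi$. The lemma provides monomials $u_O$ of exponent $-\beta_O'$ such that, on $C$,
\begin{equation}\label{E:Weyl}
y=\tau(y)\sum_{(n_O)\geq0}m'_\lambda\Big(\lambda-\sum_On_O\beta'_O\Big)\prod_Ou_O^{n_O}
\end{equation}
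for every Lie irreducible $y\in B'_U$ of weight $\lambda$. All of this holds for every element of $\Gamma/\Gamma'$.

\smallskip
{\it (iv) Powers of $\gamma$.} Let $j\mid m$. Since $\cW(\gamma)\subset\cW(\gamma^j)$, the projection to $T_{\gamma^j}$ followed by a suitable permutation is an affine map $C_\gamma\to C_{\gamma^j}$, $t\mapsto t'$. Let $\delta\in\frs^\Gamma$ be the sum of the positive coroots. By (iii) for $\gamma^j$, we can choose the permutation so that the differential of this map sends $\delta$ to a dominant vector. That vector is $W$-conjugate to $j\delta$, hence equal to it.

For Lie irreducible $y\in B'_{U(\gamma^j)}$ we have
\begin{equation}\label{E:Asai}
(\N y)(t)=y(t')\qquad(t\in C_\gamma),
\end{equation}
because this holds at the classes $c_w$. Compare the terms of highest frequency along the curve through $t$ with direction $\delta$. On the left only the Cartan component contributes. We obtain
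\begin{equation}\label{E:top}
\tau(\N a)(t)=\tau(a)(t')\qquad(a\in A'_{U(\gamma^j)}).
\end{equation}

\smallskip
{\it (v) Identification of the roots.} We prove that
\begin{equation}\label{E:u}
u_O=\tau([\beta_O])^{-1}.
\end{equation}
In particular $\beta'_O=\beta_O$, and $m'_\lambda=m_\lambda^\gamma$.

Suppose first that $O=\{\alpha\}$. Take $y,y'$ as in \eqref{E:root} with $y\in B'_{\Gamma_\alpha}$, and restrict them to $U$. We expand $y^2$ in the basis of $\cO$ in two ways. Computed in $R'_U$, the first term below $2\lambda$ in the direction $-\alpha$ is $y'$. Computed by the Clebsch--Gordan rule for $\Phi$, the first such term has leading monomial $\tau(y)^2u_O$. Hence $\tau(y')=\tau(y)^2u_O$, which is \eqref{E:u}.

Now let $j=|O|$ be arbitrary, and let $\alpha\in O$. Put $z=\tau(\N\Res[\alpha])^{-1}$. This is a monomial of exponent $-\alpha_O$, independent of the choice of $\alpha\in O$. We must show that $u_O=z^{k_O}$. Write $\beta'_O=r\alpha_O$ with $r>0$.

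Let $\kappa$ be a multiple of the fundamental weight of $\alpha$ that lies in the root lattice, with $n=\langle\kappa,\alpha^\vee\rangle\geq2$. Let $y\in B'_{U(\gamma^j)}$ be Lie irreducible of weight $\kappa$, and put $\lambda=\sum_{i<j}\gamma^i\kappa$. Let $D$ be the sum of those terms of the function $\N y/\tau(\N[y])$ on $C$ whose exponents are multiples of $\alpha_O$. We compute $D$ in two ways.

First use \eqref{E:Asai}, and expand $y(t')$ by \eqref{E:Weyl} for $\gamma^j$. By \eqref{E:top}, only the terms built from roots in $O$ contribute to $D$. These roots are fixed by $\gamma^j$. By the case already proved they are simple roots for $\gamma^j$, and by \eqref{E:top} each of their monomials $u$ takes the value $z(t)$ at $t'$. So $D$ is a specialized character of the $n$-th symmetric power for $A_1$ or $A_2$. With $h_n$ the complete symmetric polynomial,
\[D=\begin{cases}h_n(1,z)=1+z+z^2+\cdots&(k_O=1),\\ h_n(1,z,z^2)=1+z+2z^2+\cdots&(k_O=2).\end{cases}\]

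Next decompose $\N y$, whose image in $R(H)$ is $\prod_{i<j}\chi_{\gamma^i\kappa}$. Only Lie irreducible constituents of weight $\lambda-i\alpha_O$ contribute to $D$. Their multiplicities can be computed in the Levi subgroup with simple roots $O$.

If $k_O=1$, only $i=0$ occurs. By \eqref{E:Weyl}, $(1-u_O)D=1$ up to terms of order greater than $n$ in $z$. This forces $u_O=z$.

If $k_O=2$, each factor $A_2$ carries $\mathrm{Sym}^n\otimes(\mathrm{Sym}^n)^\vee$. This is the sum of the representations with highest weights $(n-i,n-i)$, $0\leq i\leq n$. So each weight $\lambda-i\alpha_O$ with $0\leq i\leq n$ occurs exactly once, and by \eqref{E:one} it belongs to a Lie irreducible constituent. By \eqref{E:Weyl}, this constituent contributes $\epsilon_iz^i(1-u_O^{d_i+1})$ to $(1-u_O)D$, where $|\epsilon_i|=1$ and $rd_i=2(n-i)$. Hence, up to terms of order greater than $2$,
\[(1-u_O)(1+z+2z^2)=1+\epsilon_1z+\epsilon_2z^2.\]
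The coefficient of $z^2$ shows that $u_O=cz^r$ with $r\in\{1,2\}$ and $|2-c|=1$. Since $|c|=1$, we get $c=1$. If $r=1$ then $\epsilon_1=0$, which is impossible. So $u_O=z^2$, and \eqref{E:u} is proved.

\smallskip
Finally, given $w\in\cW(\gamma)$, choose $t\in C_\gamma$ representing $c_w$, and evaluate the monomials $\tau(a)$ at $t$. For each $j\mid m$, the point $t'$ represents the class of $w$ in $T_{\gamma^j}$. The claim follows from \eqref{E:Weyl} and \eqref{E:u} for $\gamma^j$, together with \eqref{E:top}.
\end{proof}

\section{Some consequences}\label{S:cons}

\begin{proof}[Proof of Corollary \ref{C:H}]
Let $\varphi:L\to\U(n)$ correspond to $\pi$ under Theorem \ref{T:main}, and put $H_\pi=\varphi(L)$. Since $L^0$ is connected, the component group of $H_\pi$ is a quotient of $\Gamma$. By (L2), the lift $\rho(\pi)$ corresponds to $\rho\circ\varphi$. Comparing constituents gives (3), and comparing multiplicities of the trivial representation gives (1). By (1), the mean value of $\tr\rho(c_v(\pi))$ is the Haar integral of $\tr\rho$ over $H_\pi$. So (2) follows from the Peter--Weyl theorem.
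\end{proof}

By the finiteness theorem of \cite{AYY} (see also \cite{Yu}), the function $m_\pi$ determines $H_\pi$ up to finitely many conjugacy classes.

In the next theorem functoriality is the only conjecture assumed. By \cite{HLTT} and \cite{Sc}, the required Galois representation exists for unitary twists of regular algebraic cuspidal representations over totally real and CM fields. The proof borrows the congruence argument familiar from Serre's work on the connectedness of $\ell$-adic monodromy groups.

\begin{theorem}\label{T:Galois}
Assume {\rm(Fun)}. Let $\pi$ be a cuspidal representation of $\GL_n(\mathbb{A}_F)$ that is not automorphically induced from a proper extension. Suppose there are an isomorphism $\overline{\bbQ}_\ell\cong\bbC$ and a continuous representation $r:\Gamma\to\GL_n(\overline{\bbQ}_\ell)$ whose semisimplified Frobenius class at $v$ is a scalar multiple of $c_v(\pi)$ for almost all $v$. Then there is a closed subgroup $H_\pi\subset\U(n)$ satisfying (1) and (2) of Corollary \ref{C:H}.
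\end{theorem}

\begin{proof}
Over a suitable finite extension $E$, the image of $r$ is congruent to $1$ modulo $\ell^2$ on a stable lattice. So at almost all places of any finite extension of $E$, the ratios of the Satake eigenvalues lie in the torsion-free group $1+\ell^2\overline{\bbZ}_\ell$. Put $\pi_t=\pi\otimes|\det|^{it}$ with $t$ real. Excluding countably many $t$, we can ensure two things. No monomial of non-zero total degree in the Satake eigenvalues of $\pi_t$ at any place is a root of unity. No character $|\cdot|^{ikt}$ with $k\in\bbZ\setminus\{0\}$ occurs in a lift $\rho(\pi)$. Then the Satake eigenvalues of $\pi_t$ generate a torsion-free group at almost all places of any finite extension of $E$.

Consider the cuspidal representations which, after a finite base change, become sums of constituents of lifts of $\pi_t$. By the Mackey formulas they satisfy (a), (b) and (c) of Definition \ref{D:system}. After a base change, an idempotent has as its virtual set of eigenvalues at almost every place an idempotent of the rational group ring of a torsion-free abelian group. This is $0$ or $1$ according to the degree. So (d) holds, and Theorem \ref{T:system} gives a group $H_{\pi_t}$ as in Corollary \ref{C:H}.

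Let $\rho$ be irreducible, with the scalars acting by $u\mapsto u^k$. Then $\rho(\pi_t)=\rho(\pi)\otimes|\det|^{ikt}$. If $k\neq0$ this has no trivial constituent. So $H_{\pi_t}$ and $H_{\pi_t}\U(1)$ have the same dimension datum. Nested closed subgroups with the same dimension datum are equal \cite[\S4]{Yu}, so $H_{\pi_t}$ contains the scalars.

Whenever $|\cdot|^{ijt}$, $j\in\bbZ$, corresponds to a character of $H_{\pi_t}$, call that character $\omega_j$. By the choice of $t$ it equals $u^j$ on the scalars. Let $H_\pi$ be the intersection of the kernels of the $\omega_j$. Then $\dim\rho^{H_\pi}$ is the multiplicity of $|\cdot|^{ikt}$ in $\rho(\pi_t)$, which is $m_\pi(\rho)$. This proves (1), and (2) follows as before.
\end{proof}

Descent is known for cyclic extensions of prime degree \cite{AC} and, up to twist, for solvable extensions \cite{Raj}. Getz \cite{Ge} proposed an approach to the nonsolvable case. Step 2 gives that case as well, together with the automorphic analogue of a decomposition known for Galois representations (see \cite{Pa}).

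\begin{theorem}\label{T:descent}
Assume {\rm(Fun)} and {\rm(Rec)}.
\begin{enumerate}
\item Let $E/F$ be any finite Galois extension, and let $\Pi$ be a cuspidal representation over $E$ that stays cuspidal under every finite base change. If all Galois conjugates of $\Pi$ are twists of $\Pi$ by characters of finite order, then some such twist is a base change from $F$.
\item Every cuspidal representation over $F$ has the form $\Ind_E^F(\sigma\boxtimes\Pi)$, where $\sigma$ is of Artin type and $\Pi$ stays cuspidal under every finite base change.
\end{enumerate}
\end{theorem}

\begin{proof}
In (1) the weight of $\Pi$ lies in $M_+^\Gamma$. So it is the weight of a Lie irreducible representation over $F$, whose base change to $E$ differs from $\Pi$ by a character of finite order. Part (2) is \eqref{E:list}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AYY} J. An, J.-K. Yu, J. Yu, {\it On the dimension datum of a subgroup and its application to isospectral manifolds}, J. Differential Geom. 94 (2013).

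\bibitem{Ar} J. Arthur, {\it A note on the automorphic Langlands group}, Canad. Math. Bull. 45 (2002), 466--482.

\bibitem{AC} J. Arthur, L. Clozel, {\it Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Studies 120, 1989.

\bibitem{Cl} L. Clozel, {\it Motifs et formes automorphes: applications du principe de fonctorialit\'e}, in: Automorphic forms, Shimura varieties, and $L$-functions I, Academic Press, 1990.

\bibitem{Co} P. J. Cohen, {\it On a conjecture of Littlewood and idempotent measures}, Amer. J. Math. 82 (1960).

\bibitem{EL} L. Eberhardt, N. Levine, {\it Classification of $c=1$ CFTs}, arXiv:2609.16111.

\bibitem{Ge} J. R. Getz, {\it An approach to nonsolvable base change and descent}, J. Ramanujan Math. Soc. 27 (2012).

\bibitem{Ha} D. Handelman, {\it Representation rings as invariants for compact groups and limit ratio theorems for them}, Internat. J. Math. 4 (1993), 59--88.

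\bibitem{HLTT} M. Harris, K.-W. Lan, R. Taylor, J. Thorne, {\it On the rigid cohomology of certain Shimura varieties}, Res. Math. Sci. 3 (2016).

\bibitem{JS} H. Jacquet, J. Shalika, {\it On Euler products and the classification of automorphic representations I, II}, Amer. J. Math. 103 (1981).

\bibitem{Ja} J. C. Jantzen, {\it Darstellungen halbeinfacher algebraischer Gruppen und zugeordnete kontravariante Formen}, Bonner Math. Schriften 67 (1973).

\bibitem{KLV} D. Kazhdan, M. Larsen, Y. Varshavsky, {\it The Tannakian formalism and the Langlands conjectures}, Algebra Number Theory 8 (2014); arXiv:1006.3864.

\bibitem{Ko} R. Kottwitz, {\it Stable trace formula: cuspidal tempered terms}, Duke Math. J. 51 (1984).

\bibitem{KLP} S. Kumar, G. Lusztig, D. Prasad, {\it Characters of simplylaced nonconnected groups versus characters of nonsimplylaced connected groups}, Contemp. Math. 478 (2009).

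\bibitem{La1} R. P. Langlands, {\it Problems in the theory of automorphic forms}, Lecture Notes in Math. 170, 1970.

\bibitem{La2} R. P. Langlands, {\it Automorphic representations, Shimura varieties, and motives. Ein M\"archen}, Proc. Sympos. Pure Math. 33, Part 2, 1979.

\bibitem{La3} R. P. Langlands, {\it Beyond endoscopy}, in: Contributions to automorphic forms, geometry, and number theory, Johns Hopkins Univ. Press, 2004.

\bibitem{LR} E. Lapid, J. Rogawski, {\it On twists of cuspidal representations of $\GL(2)$}, Forum Math. 10 (1998).

\bibitem{Larsen} M. Larsen, {\it Rigidity in the invariant theory of compact groups}, arXiv:math/0212193.

\bibitem{LP} M. Larsen, R. Pink, {\it Determining representations from invariant dimensions}, Invent. Math. 102 (1990), 377--398.

\bibitem{Mc} J. R. McMullen, {\it On the dual object of a compact connected group}, Math. Z. 185 (1984), 539--552.

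\bibitem{Os} A. Osse, {\it Anneaux des repr\'esentations et espaces classifiants des groupes de Lie}, thesis, Universit\'e de Neuch\^atel, 1994.

\bibitem{Pa} S. Patrikis, {\it Variations on a theorem of Tate}, Mem. Amer. Math. Soc. 258 (2019).

\bibitem{Raj} C. S. Rajan, {\it On the image and fibres of solvable base change}, Math. Res. Lett. 9 (2002).

\bibitem{Ram} D. Ramakrishnan, {\it Pure motives and automorphic forms}, Proc. Sympos. Pure Math. 55, Part 2, 1994.

\bibitem{Sc} P. Scholze, {\it On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. 182 (2015).

\bibitem{Se} J.-P. Serre, {\it Modular forms of weight one and Galois representations}, in: Algebraic number fields (Durham, 1975), Academic Press, 1977.

\bibitem{Sh} F. Shahidi, {\it On certain $L$-functions}, Amer. J. Math. 103 (1981).

\bibitem{Ta} J. Tate, {\it Number theoretic background}, Proc. Sympos. Pure Math. 33, Part 2, 1979.

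\bibitem{Yo} T. Yoshida, {\it On $G$-functors II: Hecke operators and $G$-functors}, J. Math. Soc. Japan 35 (1983).

\bibitem{Yu} J. Yu, {\it A rigidity result for dimension data}, arXiv:1303.0812.

\end{thebibliography}

\end{document}
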